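\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks

\begin{document}

\title[A Szemer\'edi theorem for monomial trees]{A multidimensional Szemer\'edi theorem for monomial trees and repeated exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
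Guo, Miao, and Zhan proved that every subset of $[N]^n$ of density $(\log N)^{-c}$ contains points $\bs x,\bs x+r^{m_1}\bs e_1,\ldots,\bs x+r^{m_n}\bs e_n$ with $r\ge1$, provided that $m_1<\cdots<m_n$. We extend this theorem in two ways. First, the same bound holds when each monomial step may start from any earlier point. This covers the configuration $(x,y,z)$, $(x+r,y+r^2,z)$, $(x,y,z+r^3)$, which they left open. Second, the smallest exponent may be repeated if it is followed by a gap. In particular, density $\exp(-(\log\log N)^c)$ suffices when $m_1=m_2=1$ and $3\le m_3<\cdots<m_n$. In one dimension this removes a logarithm from the bound of Bychawski, G{\l}owacki, and Spyrydonov for $x,x+r,x+2r,x+r^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $[N]=\{1,\ldots,N\}$. Bergelson and Leibman \cite{BL96}, extending the theorems of Szemer\'edi \cite{S75} and of Furstenberg and Katznelson \cite{FK78}, proved the following. If $\bs P_1,\ldots,\bs P_n\in\Z^D[r]$ vanish at $0$, and $A\subset[N]^D$ contains no configuration
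\begin{equation}\label{config}
\bs x,\ \bs x+\bs P_1(r),\ \ldots,\ \bs x+\bs P_n(r)\qquad\text{with } r\ge1,
\end{equation}
then $A$ has density $o(1)$. A reasonable rate of decay is known only for special families of polynomials.

In one dimension, Peluse and Prendiville \cite{PP24,PP22} treated $x,x+r,x+r^2$. Peluse \cite{Pel20} treated all polynomials of distinct degrees, for which Shao and Wang \cite{SW25} then obtained the density bound $(\log N)^{-c}$. Configurations in which one degree is repeated and another is not have proved harder. Following work of Kuca \cite{Kuc21} in finite fields, Bychawski, G{\l}owacki, and Spyrydonov \cite{BGS26} recently showed that a subset of $[N]$ without $x,x+r,x+2r,x+r^3$ has density
\begin{equation}\label{bgs}
O\bigl(\exp(-(\log\log\log N)^c)\bigr).
\end{equation}

In two dimensions, Jaber, Liu, Lovett, Ostuni, and Sawhney \cite{JLLOS25} proved that a subset of $[N]^2$ with no corner $(x,y),(x+r,y),(x,y+r)$, $r\neq0$, has density
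\begin{equation}\label{corners}
O\bigl(\exp(-(\log N)^c)\bigr).
\end{equation}
Corners with a polynomial side length were studied by Kravitz, Kuca, and Leng \cite{KKLa} and by Shao and Wijaya \cite{ShW26}. Peluse, Prendiville, and Shao \cite{PPS24} obtained the bound $(\log N)^{-c}$ for $(x,y),(x+r,y),(x,y+r^2)$. Building on an inverse theorem of Kosz, Mirek, Peluse, Wan, and Wright \cite{KMPWW24}, Guo, Miao, and Zhan \cite{GMZ26} extended that bound to
\begin{equation}\label{star}
\bs x,\ \bs x+r^{m_1}\bs e_1,\ \ldots,\ \bs x+r^{m_n}\bs e_n,\qquad m_1<\cdots<m_n.
\end{equation}
Their argument requires that every step start at $\bs x$ and that the exponents be distinct.

In this paper we relax both requirements. Fix $n\ge2$, positive integers $m_1\le\cdots\le m_n$, and vectors $\bs v_1,\ldots,\bs v_n\in\Z^D$. For each $j\in[n]$ fix a \emph{predecessor} $j^-\in\{0,\ldots,j-1\}$, and put
\begin{equation}\label{tree}
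\bs P_0(r)=\bs 0,\qquad \bs P_j(r)=\bs P_{j^-}(r)+r^{m_j}\bs v_j .
\end{equation}
We call the resulting configuration \eqref{config} a \emph{monomial tree}. The constants in the statements below may depend on the tree.

\begin{theorem}\label{main}
Suppose that $A\subset\prod_{i\le D}[N_i]$ contains no copy of the monomial tree \eqref{tree}, and that $N=\min_iN_i$ is sufficiently large. Then the following hold for some $c>0$.
\begin{enumerate}[(i)]
\item If $m_1<m_2<\cdots<m_n$, then
\[ |A|\le(\log N)^{-c}\prod_{i\le D}N_i. \]
\item If $n\ge3$, $m_1=m_2=1$, and $3\le m_3<\cdots<m_n$, then
\[ |A|\le\exp\bigl(-(\log\log N)^{c}\bigr)\prod_{i\le D}N_i. \]
\end{enumerate}
\end{theorem}

\begin{remark}
We point out three special cases.
\begin{enumerate}[(a)]
\item With $j^-=0$ and $\bs v_j=\bs e_j$ for all $j$, part (i) is \cite[Theorem 1.1]{GMZ26}.
\item Part (i) applies to any configuration \eqref{config} in which no power of $r$ occurs in two of the polynomials. Indeed, one may build each polynomial monomial by monomial. An example is
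\[ (x,y,z),\ (x+r,y+r^2,z),\ (x,y,z+r^3), \]
which is left open in \cite[Appendix B]{GMZ26}.
\item Part (ii) applies to $\bs x,\ \bs x+r\bs e_1,\ \bs x+r\bs e_2,\ \bs x+r^3\bs e_3,\ \ldots,\ \bs x+r^n\bs e_n$. We know of no earlier bound of comparable strength for this configuration, even for $n=3$.
\end{enumerate}
\end{remark}

Both parts follow from one counting result, in which the smallest exponent may have any value $a$ and any multiplicity $k$. After redefining $\bs v_1,\ldots,\bs v_k$, we may and do assume that $j^-=0$ for $j\le k$. Let $R(\alpha)$ be the least integer $R\ge2$ such that every subset of $[R]^D$ of density at least $\alpha$ contains
\[ \bs y,\ \bs y+s^a\bs v_1,\ \ldots,\ \bs y+s^a\bs v_k\qquad\text{for some } s\in[R]. \]
This is finite by \cite{BL96}. The next theorem says that attaching the rest of the tree costs at most one exponential.

\begin{theorem}\label{popular}
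There are integers $\kappa(k,a)$, with $\kappa(k,1)=k+1$, such that the following holds. Let $1\le k<n$, and consider a monomial tree with
\begin{equation}\label{gap}
a=m_1=\cdots=m_k<m_{k+1}<\cdots<m_n,\qquad m_{k+1}\ge\kappa(k,a).
\end{equation}
There is $C>0$ such that, if $A\subset\prod_{i\le D}[N_i]$ has density $\mu>0$, $R=R(2^{-D-2}\mu)$, and $\min_iN_i\ge\exp((R/\mu)^C)$, then for some $r\ge1$
\[ \bigl|\{\bs x\in A:\ \bs x+\bs P_1(r),\ldots,\bs x+\bs P_n(r)\in A\}\bigr|\ge(\mu/R)^C\prod_{i\le D}N_i . \]
\end{theorem}

Taking $D=1$ in Theorem \ref{main}(ii) gives the following improvement of \eqref{bgs}.

\begin{corollary}\label{oneD}
Let $3\le m_3<\cdots<m_n$. If $N$ is large and $A\subset[N]$ contains no progression $x,x+r,x+2r,x+r^{m_3},\ldots,x+r^{m_n}$ with $r\ge1$, then $|A|\le N\exp(-(\log\log N)^c)$.
\end{corollary}

Any bound for $R(\alpha)$ can be inserted in Theorem \ref{popular}. For instance, \cite{ShW26} supplies one for $k=2$ and arbitrary $a$. We stress that our improvement lies in the range of configurations. For \eqref{star} itself we obtain a bound of the same shape as in \cite{GMZ26}.

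As in \cite{PPS24,GMZ26}, the proof combines an inverse theorem with an energy increment. The inverse theorem of \cite{KMPWW24} does not cover our configurations, so we prove one. We start from the box norm estimate of Kravitz, Kuca, and Leng \cite{KKLb}, and use the degree-lowering method of Peluse and Prendiville \cite{Pel19,PP24}. As in \cite{Kuc24,KMPWW24,GMZ26}, this leads to counting operators twisted by phases $e(\theta r^m)$ with a variable coefficient $\theta$, and one has to show that $\theta$ is often close to a rational with small denominator.

This last step is the new part of the paper. Here $\theta$ is evaluated at a moving point of the configuration, and the functions at the repeated exponent need not have any arithmetic structure. We therefore lower the degree of $\theta$ itself, by a downward induction on the set of directions in which $\theta$ is invariant (Proposition \ref{descent}). The functions at the repeated exponent are only ever removed by the Cauchy--Schwarz inequality. For $a=1$, our gap condition is the analogue of the condition in Kuca's one-dimensional theorem over finite fields \cite{Kuc21}.

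\textit{Plan of the paper.} Section \ref{sec:notation} fixes notation. Section \ref{sec:proof} states the inverse theorem and deduces Theorems \ref{popular} and \ref{main} from it. The inverse theorem is proved in Appendix \ref{appA}. Appendix \ref{appB} describes what remains open.

\section{Notation}\label{sec:notation}

We write $[\pm N]=\{-N,\ldots,N\}$ and $e(\theta)=\exp(2\pi i\theta)$, and $\|\theta\|$ is the distance from $\theta$ to $\Z$. The symbol $\E$ denotes a uniform average, and $\|f\|_2^2=\E|f|^2$. A function is $1$-bounded if its modulus is at most $1$. Always $\delta\in(0,1/10)$. The letter $C$ denotes a large constant whose value may change between occurrences. The subgroup generated by $u$ is $\langle u\rangle$.

Let $\cC$ denote complex conjugation. For $\bs t=(t_1,\ldots,t_s)$ put $\Sigma\bs t=t_1+\cdots+t_s$. For two such tuples $\bs t^0,\bs t^1$ and $\omega\in\{0,1\}^s$, put $\bs t^\omega=(t_1^{\omega_1},\ldots,t_s^{\omega_s})$ and $|\omega|=\Sigma\omega$. The multiplicative and additive differences are
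\[ \Delta_{\bs t}f(x)=\prod_{\omega}\cC^{|\omega|}f(x+\omega\cdot\bs t),\qquad
\partial_{\bs t}\theta(x)=\sum_\omega(-1)^{|\omega|}\theta(x+\omega\cdot\bs t). \]
We use the standard box Cauchy--Schwarz inequality. If $\bs t$ ranges over a product of $s$ finite sets, and each $b_i$ is $1$-bounded and independent of $t_i$, then
\begin{equation}\label{box}
\Bigl|\E_{\bs t}B(\bs t)\prod_{i\le s}b_i(\bs t)\Bigr|^{2^s}\le\Bigl|\E_{\bs t^0,\bs t^1}\prod_\omega\cC^{|\omega|}B(\bs t^\omega)\Bigr|.
\end{equation}
For $s\ge1$ the average on the right is real and nonnegative. By H\"older's inequality, \eqref{box} therefore remains true when both averages also run over further parameters.

\section{Proof of Theorem \ref{popular}}\label{sec:proof}

Fix exponents satisfying \eqref{gap}, and fix the predecessors. Given a finite abelian group $G$ and $v_1,\ldots,v_n\in G$, define $P_j(r)\in G$ by \eqref{tree}, and put
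\[ \Lambda_M(f_0,\ldots,f_n)=\E_{x\in G,\ r\in[M]}\ \prod_{j=0}^nf_j(x+P_j(r)). \]
We state the inverse theorem as an invariance property of this operator.

\begin{theorem}\label{inverse}
There is $C=C(m_1,\ldots,m_n)$ with the following property. Let $M\ge\delta^{-C}$, and let $0\le\sigma\le\delta^CM^{m_n}$ be divisible by every positive integer up to $\delta^{-C}$. Then, for all $G$, all $v_1,\ldots,v_n\in G$, and all $1$-bounded $f_0,\ldots,f_n$ on $G$,
\[ \bigl|\Lambda_M(f_0,\ldots,f_n)-\Lambda_M\bigl(f_0,\ldots,f_{n-1},f_n(\cdot+\sigma v_n)\bigr)\bigr|\le\delta. \]
\end{theorem}

Let $C_0\ge4$ be admissible in Theorem \ref{inverse} for each of the tuples $(m_1,\ldots,m_j)$ with $k<j\le n$. Given $\delta$, put
\[ W=\lceil\delta^{-C_0}\rceil!\,,\qquad T=\lceil9\delta^{-2}\rceil,\qquad L_t=W^{4(T^{n-k}+1-t)}\quad(0\le t\le T^{n-k}), \]
and define the averages
\[ \cA_{j,t}f(x)=\E_{0\le h<L_t^{m_j}}f\bigl(x+hW^{tm_j}v_j\bigr). \]
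If $t'>t$, then every shift occurring in $\cA_{j,t'}$ has the form
\begin{equation}\label{nested}
\sigma W^{tm_j}v_j\qquad\text{with } W\mid\sigma\text{ and } 0\le\sigma\le(L_t/W^3)^{m_j}.
\end{equation}

\begin{lemma}\label{averages}
Let $f$ be $1$-bounded on $G$, let $B\subset G$, and let $\rho>0$.
\begin{enumerate}[(i)]
\item If $0\le\sigma\le L_t^{m_j}/W$, then $|\cA_{j,t}f(x+\sigma W^{tm_j}v_j)-\cA_{j,t}f(x)|\le2/W$ for all $x$.
\item The set $B'=\{x\in B:\cA_{j,t}1_B(x)<\rho\}$ has density at most $\rho$.
\item If $t^{(0)}<\cdots<t^{(T)}$, then $\|\cA_{j,t^{(i+1)}}f-\cA_{j,t^{(i)}}f\|_2\le\delta$ for some $i<T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), fix $x$ and consider the $h\in[0,L_t^{m_j})$ with $x+hW^{tm_j}v_j\in B'$. Applying the definition of $B'$ at the least such $h$ shows that there are at most $\rho L_t^{m_j}$ of them. Now average over $x$.

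For (iii), let $\chi$ be a character of $G$ and write $\cA_{j,t^{(i)}}\chi=z_i\chi$. By (i) and \eqref{nested}, we have $|z_i||1-z_{i'}|\le\eta:=2/W$ whenever $i'>i$. Hence all terms after the first one of modulus greater than $\sqrt\eta$ lie within $\sqrt\eta$ of $1$. It follows that $|z_{i+1}-z_i|\le2\sqrt\eta$ with at most two exceptions, so
\[ \sum_{i<T}|z_{i+1}-z_i|^2\le8+4T\eta\le9. \]
By Parseval's identity, the squares of the $T$ norms in (iii) sum to at most $9$.
\end{proof}

The lower bound comes from the averaging argument of Varnavides \cite{V59}.

\begin{lemma}\label{varnavides}
Let $G$ be a finite quotient of $\Z^D$, let $B\subset G$ have density at least $\alpha/2$, and let $R=R(\alpha/4)$. For all $q\ge1$ and $M\ge R$,
\[ \E_{x\in G,\ r\in[M]}\ \prod_{j=0}^k1_B(x+\bs P_j(qr))\ge\frac{\alpha}{8R^{D+2}}. \]
\end{lemma}

\begin{proof}
Let $\beta(r)$ denote the average over $x$, and let $1\le d\le M/R$. For at least a proportion $\alpha/4$ of the $x\in G$, the set $\{\bs y\in[R]^D:x+(qd)^a\bs y\in B\}$ has density at least $\alpha/4$. By the definition of $R$, this gives $R^D\sum_{s\le R}\beta(ds)\ge\alpha/4$. Sum over $d$, which takes at least $M/(2R)$ values, and note that each $r$ arises as $ds$ at most $R$ times.
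\end{proof}

\begin{proof}[Proof of Theorem \ref{popular}]
Regard $A$ as a subset of $G=\prod_i\Z/2N_i\Z$, of density $\alpha=2^{-D}\mu$. Put
\[ \rho=\frac{\alpha}{2n},\qquad\lambda=\frac{\alpha}{8R^{D+2}},\qquad\delta=\frac{\rho^n\lambda}{6n}\ge(\mu/R)^C. \]
Start with $A_n=A$ and $I_{n+1}=[0,T^{n-k}]$. For $j=n,n-1,\ldots,k+1$, divide $I_{j+1}$ into $T$ intervals of equal length. By Lemma \ref{averages}(iii), one of them, say $I_j=[t_j,t_j']$, satisfies
\begin{equation}\label{energy}
\|\cA_{j,t_j'}1_{A_j}-\cA_{j,t_j}1_{A_j}\|_2\le\delta.
\end{equation}
Then put $A_{j-1}=\{x\in A_j:\cA_{j,t_j}1_{A_j}(x)\ge\rho\}$. By Lemma \ref{averages}(ii), the final set $A_k$ has density at least $\alpha/2$.

Let $t=t_{k+1}$, so that $t_j\le t<t_j'$ for all $j>k$. Put $q=W^t$ and $M=L_t/W$, and define
\[ \Lambda^{(j)}=\E_{x\in G,\ r\in[M]}\ \prod_{i=0}^j1_{A_j}(x+\bs P_i(qr)). \]
This is a counting operator with vectors $q^{m_i}\bs v_i$. For $j>k$ we make three changes to its last factor, each costing at most $\delta$.
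\begin{enumerate}[(1)]
\item By Theorem \ref{inverse} and \eqref{nested}, we may replace $1_{A_j}$ by $\cA_{j,t_j'}1_{A_j}$.
\item By \eqref{energy}, we may replace this by $\cA_{j,t_j}1_{A_j}$.
\item By Lemma \ref{averages}(i) with $\sigma=(W^{t-t_j}r)^{m_j}$, we may evaluate the last function at $x+\bs P_{j^-}(qr)$ instead of $x+\bs P_j(qr)$.
\end{enumerate}
The definition of $A_{j-1}$ now gives $\Lambda^{(j)}\ge\rho\Lambda^{(j-1)}-3\delta$. Since $\Lambda^{(k)}\ge\lambda$ by Lemma \ref{varnavides}, we obtain $\Lambda^{(n)}\ge\rho^n\lambda-3n\delta\ge\delta$.

Thus for some $r\le qM\le\exp(\delta^{-C})$ there are at least $\delta|G|$ points $x$ with $x+\bs P_j(r)\in A$ in $G$ for all $0\le j\le n$. Our hypothesis ensures that the coordinates of $\bs P_j(r)$ are at most $\min_iN_i$ in modulus. So these are configurations in $\Z^D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
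(i) If $m_1>1$, add a step with exponent $1$ and vector $\bs 0$. We may therefore assume $k=a=1$, and then \eqref{gap} holds. If $\bs v_1=\bs0$, then $R(\alpha)=2$. Otherwise $[R]^D$ is covered by $O(R^{D-1})$ progressions of difference $\bs v_1$, so $R(\alpha)\le C/\alpha$. Theorem \ref{popular} gives $\log N\le(C/\mu)^C$, as required.

(ii) Here $k=2$, $a=1$, and $\kappa(2,1)=3$. We claim that $R(\alpha)\le\exp(C\log^C(2/\alpha))$. Let $B\subset[R]^D$ have density at least $\alpha$. By averaging, for some $\bs y$ the set $\{(b_1,b_2)\in[R]^2:\bs y+b_1\bs v_1+b_2\bs v_2\in B\}$ has density at least $\alpha/C$. Intersecting it with a suitable reflection of itself gives a centrally symmetric subset of density at least $\alpha^2/C$. For $R$ of the stated size this subset contains a corner, by \eqref{corners}, and by symmetry it contains one with positive side. This proves the claim. Theorem \ref{popular} now gives $\log\log N\le C\log^C(2/\mu)$.
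\end{proof}

\appendix

\section{A degree-lowering argument for phase functions}\label{appA}

We deduce Theorem \ref{inverse} from a statement about twisted operators on the model group
\[ X=\prod_{j=1}^n\Z/K_j\Z,\qquad K_j=2M^{m_j}+1. \]
On $X$ we define $P_j$ by \eqref{tree}, taking for $v_j$ the $j$th standard generator $e_j$. We also put $e_0=0$.

\begin{defn}
A \emph{shape} consists of a \emph{level} $l\in\{k,\ldots,n\}$ and disjoint sets $J_0,\ldots,J_l\subset\{l+1,\ldots,n\}$. A \emph{form} of this shape is an expression
\[ \Lambda=\E_{x\in X,\ r\in[M]}\ \prod_{i=0}^l\Phi_i(x+P_i(r),r), \]
where
\[ \Phi_i(x,r)=f_i(x)e(Q_i(x,r)),\qquad Q_i(x,r)=\sum_{j\in J_i}\theta_j(x)r^{m_j}, \]
the $f_i$ are $1$-bounded, and the functions $\theta_j:X\to K_j^{-1}\Z/\Z$ are arbitrary. We call $\Theta_i=(\theta_j)_{j\in J_i}$ the \emph{phases at $i$}. A tuple of values $(\theta_j)$ is \emph{$K$-major} if for each $j$ there is $1\le q\le K$ with $\|q\theta_j\|\le KM^{-m_j}$.
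\end{defn}

\begin{theorem}\label{phases}
There is $C=C(m_1,\ldots,m_n)$ with the following property. If $M\ge\delta^{-C}$ and a form of level $l$ satisfies $|\Lambda|\ge\delta$, then for each $0\le p\le l$ there is $x\in\supp f_p$ such that $\Theta_p(x)$ is $\delta^{-C}$-major.
\end{theorem}

In this appendix we assume $M\ge\delta^{-C}$. The word \emph{large} means at least $\delta^C$ in modulus, \emph{many} means a proportion at least $\delta^C$, and \emph{major} means $\delta^{-C}$-major. All constants depend only on the exponents. There are at most $\delta^{-C}$ major tuples, since each coordinate has $O(K^3)$ values that are $K$-major.

Call a class of forms \emph{good at $p$} if the conclusion of Theorem \ref{phases} holds for that class and that index $p$. We use three simple observations.

\smallskip
(O1) Suppose that a class is good at $p$ and is closed under multiplying $f_p$ by indicator functions, and let $|\Lambda|\ge\delta$. The points where $\Theta_p$ is not $(\delta/2)^{-C}$-major contribute less than $\delta/2$ to $\Lambda$. Hence there is a major tuple $\Theta^*$ such that $\Lambda$ remains large when $f_p$ is restricted to $\{\Theta_p=\Theta^*\}$. In particular, many $x\in X$ lie in $\supp f_p$ and have $\Theta_p(x)$ major.

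(O2) Suppose that $\Theta_p$ is invariant under $u$, and that $P_i(r)-P_p(r)\in\langle u\rangle$ for all $r$. Without changing $\Lambda$, we may move the phases from $p$ to $i$ and multiply $f_i$ by the indicator of $\supp f_p+\langle u\rangle$. If the resulting forms are good at $i$, then the original ones are good at $p$.

(O3) Suppose that $l>k$, $J_l=\emptyset$, and $f_l(x)=b(x)e(\phi(x)x_l)$, where $b$ and $\phi:X\to K_l^{-1}\Z/\Z$ are invariant under $e_l$. Then $f_l(y+r^{m_l}e_l)=f_l(y)e(\phi(y)r^{m_l})$. So $\Lambda$ is a form of level $l-1$, with the function $f_{l^-}f_l$ and the additional phase $\theta_l=\phi$ at the index $l^-$.
\smallskip

We quote two results. The first is the multidimensional Weyl inequality; see \cite[Theorem 8.6]{GT12} in the case of a torus and equal side lengths.

\begin{lemma}\label{weyl}
Let $Q$ be a real polynomial of degree at most $d$ in $s$ variables, and suppose that $|\E_{\bs h\in[H]^s}e(Q(\bs h))|\ge\delta$. Then there is $1\le q\le\delta^{-C}$ such that $\|q\gamma\|\le\delta^{-C}H^{-i}$ whenever $\gamma$ is the coefficient in $Q$ of a monomial of degree $i\ge1$. Here $C=C(d,s)$.
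\end{lemma}

The second is the box norm estimate of \cite[Theorem 1.1]{KKLb}. We state it for periodic functions, to which it applies after restriction to a large cube.

\begin{lemma}\label{kkl}
Let $\bs R_1,\ldots,\bs R_w\in\Z^{D'}[r]$ be distinct nonzero polynomials vanishing at $0$, with degrees $d_i$ and leading coefficients $\bs c_i$. There are $s,C$, depending only on these polynomials, with the following property. If $M\ge\delta^{-C}$ and $g,g_1,\ldots,g_w$ are $1$-bounded periodic functions on $\Z^{D'}$ with
\[ \Bigl|\E_{x}\E_{r\in[M]}g(x)\prod_ig_i(x+\bs R_i(r))\Bigr|\ge\delta, \]
then
\begin{equation}\label{boxnorm}
\E_x\E_{\bs t^0,\bs t^1}\prod_\omega\cC^{|\omega|}g(x+\Sigma\bs t^\omega)\ge\delta^C,
\end{equation}
where $\bs t^0,\bs t^1$ range over the product of $s$ copies of each progression $\bs c_i\cdot[\pm M^{d_i}]$.
\end{lemma}

We need a version that allows polynomial twists and is uniform in the coefficients.

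\begin{lemma}\label{pet}
Let $R_1,\ldots,R_w$ be polynomials in $r$ with coefficients in $X$ and degree at most $d$, where $w,d\ge1$. Let $c_i$ be the coefficient of $r^d$ in $R_i$. Let
\[ \Xi_i(y,r)=g_i(y)\,e\Bigl(\sum_{\nu=1}^{d'}\gamma_{i,\nu}(y)r^\nu\Bigr), \]
with $g_i$ being $1$-bounded and $\gamma_{i,\nu}:X\to\mathbb Q$ arbitrary. If $g$ is $1$-bounded and
\[ \Bigl|\E_{x\in X,\ r\in[M]}g(x)\prod_i\Xi_i(x+R_i(r),r)\Bigr|\ge\delta, \]
then \eqref{boxnorm} holds with $s$ copies of each $c_i\cdot[\pm M^d]$, counted with multiplicity. Here $s$ and $C$ depend only on $n,w,d,d'$.
\end{lemma}

\begin{proof}
Absorb the constant term of $R_i$ into $\Xi_i$. Consider $\Z^n\times\Z^{wd}\times\Z$, where the second factor has basis $\bs\epsilon_{i,\nu}$, and the third has basis $\bs\epsilon_*$ and coordinate $z$. Map this group onto $X$ by reducing the first factor, sending $\bs\epsilon_{i,\nu}$ to the coefficient of $r^\nu$ in $R_i$, and sending $\bs\epsilon_*$ to $0$. The identity
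\[ \nu!\,r^\nu=\sum_{b=0}^\nu(-1)^{\nu-b}\binom{\nu}{b}(z+br)^\nu \]
expresses the pullback of $\Xi_i(x+R_i(r),r)$ as a product of $1$-bounded periodic functions, evaluated at the points
\[ x+\sum_{\nu=1}^dr^\nu\bs\epsilon_{i,\nu}+br\bs\epsilon_*,\qquad0\le b\le d'. \]
These polynomials are distinct and depend only on $n,w,d,d'$. Their leading coefficients map to the $c_i$. Now apply Lemma \ref{kkl}.
\end{proof}

We turn to the main argument. Fix a shape, an index $p$, and a set $S\subset\{0,\ldots,l\}\setminus\{p\}$, in one of the following two situations:
\begin{equation}\label{cases}
\text{$l=k$ and $J_i=\emptyset$ for all $i\in S$;}\qquad\text{or}\qquad\text{$p=l>k$ and $S=\emptyset$.}
\end{equation}
In both situations $P_i-P_p$ has degree $m_l$ for every $i\neq p$. Its leading coefficient $u_i$ equals $e_i-e_p$ in the first situation and $-e_l$ in the second. Thus $u_i\cdot[\pm M^{m_l}]$ runs over $\langle u_i\rangle$ exactly once.

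Put $U=\langle u_i:i\in S\rangle$, and call the indices not in $S\cup\{p\}$ \emph{outer}. For any set $S'$ of indices, a form is \emph{$S'$-invariant} if $\Theta_p$ is invariant under $u_i$ for all $i\in S'$. After a translation we have $\Lambda=\E_{x,r}\Psi(x,r)$, where
\[ \Psi(x,r)=\prod_{i=0}^l\Phi_i\bigl(x+P_i(r)-P_p(r),r\bigr). \]
The next lemma uses PET induction \cite{BL96} to remove the functions $f_i$ with $i\in S\cup\{p\}$. Its proof defines $\kappa(k,a)$.

\begin{lemma}\label{eliminate}
Assume \eqref{cases}. Let an $S$-invariant form satisfy $|\Lambda|\ge\delta$, let $E\supset\supp f_p$ be $U$-invariant, and let $m_{k+1}\le m\le m_n$. Then for some $H\in[\delta^CM,M]$ the average
\begin{multline}\label{eliminated}
\E_{\bs h^0,\bs h^1\in[H]^m}\ \E_{x,r}\ 1_E(x)\,e\Bigl(\sum_\omega(-1)^{|\omega|}Q_p(x,r+\Sigma\bs h^\omega)\Bigr)\\
\times\prod_{i\text{ outer}}\prod_\omega\cC^{|\omega|}\Phi_i\bigl(x+R_{i,\omega}(r),r+\Sigma\bs h^\omega\bigr)
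\end{multline}
is large. Here $R_{i,\omega}$ is a polynomial of degree at most $m_l$, depending on $\bs h^0,\bs h^1$, whose coefficient of $r^{m_l}$ lies in $u_i+U$.
\end{lemma}

\begin{proof}
The functions to be removed are evaluated at the points $x+R(r)$, where $R$ belongs to the family $\mathcal R=\{P_i-P_p:i\in S\cup\{p\}\}$ of polynomials with coefficients in $U$.

One \emph{step} is as follows. Choose $R^*\in\mathcal R$, or $R^*=0$ if $\mathcal R$ is empty, and substitute $x\mapsto x-R^*(r)$. This does not affect $1_E(x)$ or $Q_p(x,r)$. Substitute $r\mapsto r+h$ and average over $h\in[H]$, at a cost $O(H/M)$. Then apply the Cauchy--Schwarz inequality to duplicate $h$. In doing so we keep $1_E$, and discard the functions for which $R-R^*$ is independent of $r$. The new family consists of the polynomials $(R-R^*)(r+h^0)$ and $(R-R^*)(r+h^1)$ that are not independent of $r$.

We choose the $R^*$ formally, treating the generators $e_i$ as free and the variables $h$ as indeterminates. In the first step take $R^*=0$. In later steps take $R^*$ of least degree in $r$. Let $w_d$ be the number of distinct leading coefficients among the members of degree $d$. Each later step lowers $(w_a,\ldots,w_1)$ in the lexicographic order, so the family eventually becomes empty. Let $\kappa(k,a)$ be the largest number of steps needed, over all $p$ and $S$ with $l=k$. If $a=1$, then $|S|+1$ steps are needed, so $\kappa(k,1)=k+1$. In the second situation of \eqref{cases} one step suffices.

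Since $m\ge\kappa(k,a)$, performing $m$ steps with $H=\lceil\delta^CM\rceil$ gives \eqref{eliminated}. Each step changes the top coefficient of an outer polynomial only by an element of $U$.
\end{proof}

\begin{proposition}\label{descent}
Assume \eqref{cases}, and suppose that there is an outer index. If for every outer $i$ the $(S\cup\{i\})$-invariant forms of the given shape are good at $p$, then so are the $S$-invariant forms.
\end{proposition}

\begin{proof}
Write $\Theta=\Theta_p$. Given a list $\bs i=(i_1,\ldots,i_s)$ of outer indices, a \emph{cube} is a pair $(x,\bs t)\in X\times\prod_b\langle u_{i_b}\rangle$. It \emph{lies in} a set if all its vertices $x+\omega\cdot\bs t$ do.

We say that $\bs i$ \emph{annihilates} a set $J\subset J_p$ if the following holds. For every $\delta$, every $S$-invariant form of the given shape with $|\Lambda|\ge\delta$, and every $U$-invariant $E\supset\supp f_p$, many cubes lie in $E$ and have $(\partial_{\bs t}\theta_j(x))_{j\in J}$ major. It suffices to show that the empty list annihilates $J_p$, because we may then take $E=\supp f_p+U$. We first find some list that annihilates $J_p$, and then shorten it.

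When verifying this property we may assume that
\begin{equation}\label{normal}
\E_{y\in U,\ r\in[M]}\Psi(x+y,r)\ge\delta/2\qquad\text{for all }x\in E.
\end{equation}
Indeed, remove from $E$ and from $\supp f_p$ the cosets of $U$ on which this average has modulus below $\delta/2$. Then multiply $f_p$ by a suitable unimodular constant on each remaining coset. The new form is at least $\delta/2$.

\smallskip
\textbf{Step 1: derived forms.} Let $\Gamma$ be a set of many cubes lying in $E$, invariant under translating $x$ by $U$. By \eqref{normal}, the average $\E_{x,r,\bs t}1_\Gamma(x,\bs t)\Psi(x+\Sigma\bs t,r)$ is large. So by \eqref{box}, for many pairs $(\bs t^0,\bs t^1)$, the expression
\[ \Lambda'=\E_{x,r}1_{E'}(x)\prod_\omega\cC^{|\omega|}\Psi(x+\Sigma\bs t^\omega,r),\qquad E'=\{x:(x,\bs t^\omega)\in\Gamma\text{ for all }\omega\}, \]
is large. It is an $S$-invariant form of the same shape, and $E'$ is $U$-invariant. Its phases at $p$ are
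\begin{equation}\label{derived}
\Theta'(x)=\partial_{\bs t^1-\bs t^0}\Theta(x+\Sigma\bs t^0)=(-1)^s\sum_\omega(-1)^{|\omega|}\partial_{\bs t^\omega}\Theta(x).
\end{equation}
The second equality holds because every term of $\partial_{\bs t}\Theta(x)$ that omits some $t_b$ cancels in the alternating sum. If $x\in E'$, then the cube $(x+\Sigma\bs t^0,\bs t^1-\bs t^0)$ lies in $E$. This cube is uniformly distributed when $(x,\bs t^0,\bs t^1)$ is.

\smallskip
\textbf{Step 2: some nonempty list annihilates $\{j\}$, where $j=\max J_p$.} Apply Lemma \ref{eliminate} with $m=m_j$. The first line of the integrand in \eqref{eliminated} is then independent of $r$, and equals
\[ g_{\bs h}(x)=1_E(x)\,e\Bigl(m!\,\theta_j(x)\prod_{b\le m}(h_b^0-h_b^1)\Bigr). \]
For many $\bs h=(\bs h^0,\bs h^1)$, Lemma \ref{pet} applies to $g_{\bs h}$. Since $g_{\bs h}$ is $U$-invariant, we may replace the resulting directions by the corresponding $u_i$. So there is a list $\bs i$, depending only on the shape, $p$, and $S$, such that $\E_{x,\bs t}\Delta_{\bs t}g_{\bs h}(x)$ is large for many $\bs h$. This quantity is nonnegative for all $\bs h$. Averaging over $\bs h$, we find that many cubes lie in $E$ and make
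\[ \E_{\bs h^0,\bs h^1\in[H]^m}e\Bigl(m!\,\partial_{\bs t}\theta_j(x)\prod_{b\le m}(h_b^0-h_b^1)\Bigr) \]
large. For these cubes $\partial_{\bs t}\theta_j(x)$ is major, by Lemma \ref{weyl}.

\smallskip
\textbf{Step 3: some list annihilates $J_p$.} We prove this for all shapes satisfying \eqref{cases}, by induction on $|J_p|$. If $J_p=\emptyset$, the empty list works, because $E$ has density at least $|\Lambda|$.

Otherwise take $j$ and $\bs i$ from Step 2. By the pigeonhole principle, there is a value $\theta^*$ such that many cubes lie in $E$ and satisfy $\partial_{\bs t}\theta_j(x)=\theta^*$. Apply Step 1 to the set $\Gamma$ of these cubes. As $\bs i$ is nonempty, \eqref{derived} gives $\theta_j'=0$ on $E'$. We may therefore delete this phase from $\Lambda'$.

Let $\bs i'$ annihilate the phases at $p$ for the smaller shape. For many $(\bs t^0,\bs t^1)$ there are many $\bs i'$-cubes $(x,\bs t')$ that lie in $E'$ and have $\partial_{\bs t'}\Theta'(x)$ major. This includes the $j$th coordinate, which is zero. By \eqref{derived}, the cubes $(x+\Sigma\bs t^0,\bs t^1-\bs t^0,\bs t')$ show that the concatenated list $(\bs i,\bs i')$ annihilates $J_p$.

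\smallskip
\textbf{Step 4: if $(\bs i,i)$ annihilates $J_p$, then so does $\bs i$.} Put $U'=U+\langle u_i\rangle$. By the hypothesis, the pigeonhole principle, and the $U$-invariance of $\Theta$, there is a tuple $\Theta^*$ with the following property. For many triples $(x,\bs t,y)$ with $y\in U'$, the $\bs i$-cube $(x,\bs t)$ lies in $E$ and
\[ \partial_{\bs t}\Theta(x)=\Theta^*+\partial_{\bs t}\Theta(x+y). \]
Given $\bs t$ and the coset $x+U'$, the points $x$ and $x+y$ are independent. For each $\bs t$ and each coset, fix the best choice of $x+y$. This produces a function $\phi(x,\bs t)$, invariant under translating $x$ by $U'$, such that many cubes lie in $E$ and satisfy $\partial_{\bs t}\Theta(x)=\phi(x,\bs t)$.

Apply Step 1 to the set $\Gamma$ of these cubes. By \eqref{derived}, on $E'$ the phases $\Theta'$ agree with the $U'$-invariant function $(-1)^s\sum_\omega(-1)^{|\omega|}\phi(x,\bs t^\omega)$. So $\Lambda'$ may be regarded as an $(S\cup\{i\})$-invariant form. By the hypothesis of the proposition and (O1), for many $(x,\bs t^0,\bs t^1)$ we have $x\in E'$ and $\Theta'(x)$ major. By the first equality in \eqref{derived}, the list $\bs i$ annihilates $J_p$.

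Steps 3 and 4 show that the empty list annihilates $J_p$.
\end{proof}

The next proposition is the degree-lowering argument of \cite[Section 6]{PP24}, adapted to our setting. For a form of level $l>k$ with $J_l=\emptyset$, we have $\Lambda=\E_xf_l(x)F(x)$, where the dual function $F$ is given by
\[ F(x)=\E_{r\in[M]}\Psi_0(x,r),\qquad\Psi_0(x,r)=\prod_{i<l}\Phi_i\bigl(x+P_i(r)-P_l(r),r\bigr). \]

\begin{proposition}\label{lowering}
Let $l>k$, and suppose that Theorem \ref{phases} holds at level $l-1$. Let $F'$ be either $F$ or $\frac12(F-F(\cdot-\sigma e_l))$, where $\sigma\in\Z$. If $\|F'\|_2\ge\delta$, then there is an $e_l$-invariant function $\phi:X\to K_l^{-1}\Z/\Z$ such that
\[ \E_x\Bigl|\E_{x_l}F'(x)e(\phi(x)x_l)\Bigr|\ge\delta^C. \]
The constant $C$ does not depend on $\sigma$.
\end{proposition}

\begin{proof}
Write $\|g\|_{U^s}^{2^s}=\E_x\E_{\bs t\in\langle e_l\rangle^s}\Delta_{\bs t}g(x)$. We have $\|F'\|_2^2=\E gF$, where $g$ is an average of translates of $\pm\overline{F'}$. By Lemma \ref{pet} and the triangle inequality, $\|F'\|_{U^{s+2}}$ is large for some bounded $s\ge0$.

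Apply the $U^2$ inverse theorem on each coset of $\langle e_l\rangle$. We obtain a set $\Gamma$ of many pairs $(x,\bs t)\in X\times\langle e_l\rangle^s$ and a function $\phi(x,\bs t)$, both independent of $x_l$, such that
\begin{equation}\label{u2}
\E_{x_l}\Delta_{\bs t}F'(x)e(\phi(x,\bs t)x_l)\quad\text{is large for all }(x,\bs t)\in\Gamma.
\end{equation}
If $s=0$ we are done. It therefore suffices to show, for $s\ge1$, that $\|F'\|_{U^{s+1}}$ is large.

Multiply \eqref{u2} by unimodular factors to make it positive, and average over $\Gamma$. Every factor of $\Delta_{\bs t}F'(x)$ other than the one at $x+\Sigma\bs t$ omits some $t_b$. Expand that one factor and apply \eqref{box}. For some $y\in\{0,-\sigma e_l\}$ and many $(\bs t^0,\bs t^1)$, we find that
\[ \E_{x,r}b(x)e(\tilde\phi(x)x_l)\prod_\omega\cC^{|\omega|+s}\Psi_0(x+y+\Sigma\bs t^\omega,r) \]
is large. Here $\tilde\phi(x)=\sum_\omega(-1)^{|\omega|}\phi(x,\bs t^\omega)$. The function $b$ is $1$-bounded and $e_l$-invariant, and it vanishes unless $(x,\bs t^\omega)\in\Gamma$ for all $\omega$.

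By (O3), this is a form of level $l-1$. By (O1) and the pigeonhole principle, there is a constant $\theta^*$ such that, for many $(x,\bs t^0,\bs t^1)$, we have $(x,\bs t^0)\in\Gamma$ and $\tilde\phi(x)=\theta^*$. Fix a suitable $\bs t^1$ and write $\bs t=\bs t^0$. Then for many $(x,\bs t)\in\Gamma$ we have
\[ \phi(x,\bs t)=\psi(x,\bs t):=\theta^*-\sum_{\omega\neq0}(-1)^{|\omega|}\phi(x,\bs t^\omega), \]
and every term of $\psi$ omits some $t_b$. Hence, by \eqref{u2} and \eqref{box},
\[ \delta^C\le\E_{x,\bs t}\Bigl|\E_{x_l}\Delta_{\bs t}F'(x)e(\psi x_l)\Bigr|^2
=\E_{x,\bs t}\ \E_{z\in\Z/K_l\Z}\Delta_{\bs t}\Delta_{ze_l}F'(x)e(-\psi z)\le\|F'\|_{U^{s+1}}^2.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{phases}]
We argue by induction on the level. There is nothing to prove at an index $p$ with $J_p=\emptyset$.

\smallskip
\textbf{The level $l=k$.} We induct on the number of indices that carry phases. Fix such an index $p$. We show by downward induction on $S\subset\{0,\ldots,k\}\setminus\{p\}$ that the $S$-invariant forms are good at $p$. The case $S=\emptyset$ is what we need.

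If some $i\in S$ carries phases, move the phases from $p$ to $i$ by (O2), and use the first induction. Otherwise \eqref{cases} holds. If there is an outer index, apply Proposition \ref{descent}.

Suppose finally that there is no outer index. Apply Lemma \ref{eliminate} with $m=m_{k+1}$ and $E=\supp f_p+U$. For some $x\in\supp f_p$ and some $r\in[M]$, the average
\[ \E_{\bs h^0,\bs h^1\in[H]^m}e\Bigl(\sum_\omega(-1)^{|\omega|}Q_p(x,r+\Sigma\bs h^\omega)\Bigr) \]
is large. Write $Q_p(x,r+y)=\sum_d\beta_dy^d$. For $d\ge m$, the monomial $(h_1^0)^{d-m+1}h_2^0\cdots h_m^0$ arises only from $\omega=0$, and its coefficient is $\beta_d\,d!/(d-m+1)!$. Lemma \ref{weyl} therefore gives $1\le q\le\delta^{-C}$ with $\|q\beta_d\|\le\delta^{-C}M^{-d}$ for all $d\ge m$. Since
\[ \theta_j(x)=\sum_{d\ge m_j}\binom d{m_j}(-r)^{d-m_j}\beta_d\qquad(j\in J_p), \]
the tuple $\Theta_p(x)$ is major.

\smallskip
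\textbf{A level $l>k$.} First suppose that $J_l=\emptyset$. Then $\|F\|_2\ge\delta$. By Proposition \ref{lowering}, the form remains large when $f_l$ is replaced by a function of the kind in (O3). The result at level $l-1$ then gives the conclusion for every $p<l$.

Now let $J_l$ be arbitrary. By (O2) with $i=l^-$ and the case just treated, the forms in which $\Theta_l$ is $e_l$-invariant are good at $l$. By Proposition \ref{descent} with $S=\emptyset$, all forms are good at $l$. Next, (O1) lets us restrict $f_l$ so that $\Theta_l$ may be taken to be constant while $\Lambda$ remains large. Moving these constant phases to $l^-$ returns us to the case $J_l=\emptyset$, which gives the conclusion for every $p<l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
Suppose that the difference in the theorem exceeds $\delta$. We first pass from $G$ to $X$. Identify $X$ with $\prod_j\{0,\ldots,2M^{m_j}\}$. For $x\in G$ put $f_i^x(y)=f_i(x+\sum_jy_jv_j)$, and restrict $f_0^x$ to the box where $y_j\le M^{m_j}/2$ for all $j$. This box has density at least $4^{-n}$. No wrap-around occurs from base points in it, even after the shift by $\sigma e_n$. Averaging over $x\in G$ shows that, for some $x$, the corresponding difference on $X$ is at least $4^{-n}\delta$.

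Let $F$ be the dual function of this form on $X$, which has level $n$ and no phases. Then $\|F-F(\cdot-\sigma e_n)\|_2\ge4^{-n}\delta$. Proposition \ref{lowering} gives an $e_n$-invariant function $\phi$ with
\[ \E_x|1-e(\sigma\phi(x))|\,\Bigl|\E_{x_n}F(x)e(\phi(x)x_n)\Bigr|\ge\delta^{C_1}. \]
Hence $\E_xb(x)e(\phi(x)x_n)F(x)\ge\delta^{C_1}/4$ for some $1$-bounded, $e_n$-invariant function $b$ supported where $|1-e(\sigma\phi)|\ge\delta^{C_1}/2$.

By (O3) and Theorem \ref{phases}, there are a point $x$ in this support and $1\le q\le\delta^{-C_2}$ with $\|q\phi(x)\|\le\delta^{-C_2}M^{-m_n}$. The constants $C_1,C_2$ do not depend on $\sigma$. If $C\ge C_2$, then $q\mid\sigma$, and so $\|\sigma\phi(x)\|\le\delta^{C-C_2}$. For $C$ sufficiently large this contradicts $|1-e(\sigma\phi(x))|\ge\delta^{C_1}/2$.
\end{proof}

\section{Further directions}\label{appB}

One would like Theorem \ref{popular} to hold for all exponents. We have not proved this. For $a=1$, the condition $m_{k+1}\ge k+1$ cannot be weakened in Theorem \ref{inverse}. Indeed, if $2\le m\le k$, then
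\[ \sum_{b=0}^m(-1)^{m-b}\binom mb(x+br)^m+m!\,y-m!\,(y+r^m)=0. \]
Multiply by a rational $\theta$ and exponentiate. This gives unimodular functions whose counting operator for the points $(x+br,y)$, $0\le b\le k$, and $(x,y+r^m)$ equals $1$, while the last function has an arbitrary rational frequency. So the exponents $(1,1,2)$ require an argument that keeps track of quadratic structure. Exponents such as $(1,2,2)$, where the repeated value is not the smallest, also lie outside our method. For $a\ge2$ we have not tried to minimize $\kappa(k,a)$.

We do not expect the bounds to be sharp. The exponential in Theorem \ref{popular} arises because the modulus $W$ is divisible by every integer up to $\delta^{-C}$, and because the energy increment uses $\delta^{-C}$ scales. It is natural to expect at least a quasipolynomial bound in both parts of Theorem \ref{main}. The main obstacle we see is that different lines of $A$ may be biased modulo different large primes, so that no single small modulus accounts for all of them.

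\end{document}
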